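\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\conv}{conv}
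\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\quad}

\title{Exact Criteria for Global PID Regulation over\\ Arbitrary Closed Convex Uncertainty Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao, Zhu and Guo recently determined all PID gains that globally regulate
a class of second-order nonaffine plants given by three one-sided
derivative bounds. We solve the same problem for every class of scalar
plants defined by confining the gradient of the nonlinearity to a closed
convex set: a PID controller globally regulates such a class if and only
if it regulates its linear members. This follows from a Markus--Yamabe
theorem for third-order integrator chains, which gives global asymptotic
stability whenever the closed convex hull of the Jacobians consists of
Hurwitz matrices. The theorem extends both the derivative-ratio criterion
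of Zhao, Zhu and Guo and Barabanov's third-order case of the Kalman
conjecture. The proof combines a reflection of trajectories in time with
a linking argument. We also show that convexity cannot be omitted: an
integrator chain whose Jacobians range over a compact set of Hurwitz
matrices can have a periodic orbit.
\end{abstract}

\medskip
\noindent\textbf{Keywords:}
PID control, global regulation, Markus--Yamabe problem, Kalman conjecture,
nonlinear uncertain systems, moving planes

\section{Introduction}

A proportional--integral--derivative (PID) controller is usually tuned on
linear models and then applied to a nonlinear plant. It is therefore
natural to ask when a test on linear models guarantees global regulation
of all the nonlinear plants compatible with the available information.

For the second-order plants $\dot x_1=x_2$, $\dot x_2=f(x_1,x_2,u)$ with
derivative bounds on $f$, sufficient gain conditions were obtained by Zhao
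and Guo \cite{ZhaoGuo2017,ZhaoGuo2022} and, in the affine case, improved
by Yao \cite{Yao2026}. Zhao \cite{Zhao2026} found the exact region for
uniform exponential regulation of a norm-bounded class with at least two
inputs. He also showed that common quadratic Lyapunov functions do not
reach the linear stability region in the scalar case. Zhao, Zhu and Guo
\cite{ZZG} then settled the scalar class
\begin{equation}\label{eq:ZZGclass}
 f_{x_1}\le L_1,\qquad f_{x_2}\le L_2,\qquad f_u\ge1,
 \qquad L_1,L_2>0,
\end{equation}
for which a single linear plant decides which gains are admissible.

We replace \eqref{eq:ZZGclass} by the condition $\nabla f\in\Dcal$, where
$\Dcal\subset\R^3$ is any closed convex set. We prove that the admissible
gains are exactly those satisfying the Routh--Hurwitz inequalities at
every point of $\Dcal$. This covers derivative bounds of either sign,
upper bounds on the input gain, and bounds that couple the three
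derivatives, such as polytopes and ellipsoids.

The closed loop is an integrator chain
\begin{equation}\label{eq:chain}
 \dot x=y,\qquad \dot y=z,\qquad \dot z=-F(x,y,z),
\end{equation}
so the problem is of Markus--Yamabe type \cite{MY}. An everywhere Hurwitz
Jacobian makes an equilibrium globally stable in the plane
\cite{Fessler,Glutsyuk,Gutierrez}. In $\R^3$ it allows unbounded solutions
\cite{Cima} and, as Casta\~neda and Rebollo-Perdomo \cite{CR} recently
showed, periodic orbits. These examples are not given in the form
\eqref{eq:chain}. For that form, two positive results are closest to ours.
Barabanov \cite{Barabanov} proved Kalman's conjecture \cite{Kalman} in
dimension three; this concerns functions $F$ whose gradient stays on a
line. Zhao, Zhu and Guo \cite[Theorem~3.1]{ZZG} proved global stability
when
\begin{equation}\label{eq:ratios}
 F_x\ge c,\qquad cF_y\ge aF_x,\qquad cF_z\ge dF_x,
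 \qquad a,c,d>0,\quad ad>c,
\end{equation}
and asked whether these conditions can be weakened.

We show that $\nabla F$ may range over any closed convex set of Hurwitz
coefficient vectors. For such sets the criterion is necessary and
sufficient. We also show that the pointwise Hurwitz condition alone is not
enough for \eqref{eq:chain}, and that closedness cannot simply be dropped.
In order four, Kalman's conjecture already fails
\cite{Barabanov,BernatLlibre}.

Unlike \cite{ZZG}, we construct no global Lyapunov function. We first
compare a trajectory with its reflection in time, through the variables
$y+mx$. This is a variant of the method of moving planes
\cite{Serrin,GNN} in which $m$ moves together with the reflection point,
and convexity supplies the speed at which $m$ must move. It excludes
closed orbits with one maximum of $x$ per period. To reach general
trajectories, we allow jumps that reduce $|z|$ and study the lower
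boundary of a viability kernel \cite{Aubin}. A linking argument, in the
spirit of Birkhoff's theorem on invariant curves \cite{Birkhoff}, shows
that the motion on this boundary is monotone. It must then approach a
closed orbit of the excluded kind.

Section~\ref{sec:main} states the results on PID control.
Section~\ref{sec:stability} states and proves the stability theorem.
Section~\ref{sec:proofs} derives the PID results and constructs the
counterexamples, and Section~\ref{sec:conclusion} concludes. The Appendix
proves three auxiliary lemmas.

\section{Problem Formulation and Main Results}\label{sec:main}

\subsection{Convex uncertainty classes: the linear test is exact}

Following \cite{ZZG}, we consider the plant
\begin{equation}\label{eq:plant}
 \dot x_1=x_2,\qquad \dot x_2=f(x_1,x_2,u),\qquad x_1,x_2,u\in\R,
\end{equation}
with a constant reference $y^*$ and the controller
\begin{equation}\label{eq:pid}
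 u=k_pe+k_i\eta+k_d\dot e,\qquad \dot\eta=e,\qquad e=y^*-x_1.
\end{equation}

\begin{definition}
For $\Dcal\subset\R^3$, let $\Fcal_\Dcal$ be the set of all
$f\in C^1(\R^3;\R)$ with $(f_{x_1},f_{x_2},f_u)\in\Dcal$ everywhere.
The controller \eqref{eq:pid} \emph{globally regulates} a plant if, for
all $y^*$ and all initial values of $(x_1,x_2,\eta)$, the solution exists
for $t\ge0$ and $(e,\dot e)\to0$. Its gains are \emph{admissible} for a
class if it globally regulates each plant of the class.
\end{definition}

\begin{theorem}\label{thm:pid}
Let $\Dcal\subset\R^3$ be nonempty, closed and convex, and fix
$(k_p,k_i,k_d)\in\R^3$. The following statements are equivalent:
\begin{itemize}
\item[\rm i)] The gains are admissible for $\Fcal_\Dcal$.
\item[\rm ii)] The gains are admissible for the linear plants with
constant load, $f=q_1x_1+q_2x_2+q_3u+\ell$, where $q\in\Dcal$ and
$\ell\in\R$.
\item[\rm iii)] For every $q\in\Dcal$,
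\begin{equation}\label{eq:RH}
 k_iq_3>0,\qquad k_pq_3>q_1,\qquad
 (k_pq_3-q_1)(k_dq_3-q_2)>k_iq_3.
\end{equation}
\end{itemize}
When they hold, the closed loop has a globally asymptotically stable
equilibrium for every $f\in\Fcal_\Dcal$ and every $y^*$.
\end{theorem}

\subsection{Derivative bounds of either sign}

\begin{corollary}\label{cor:box}
Let $L_1,L_2\in\R$, and let $\mathcal B\subset(0,\infty)$ be a nonempty
interval that is closed in $\R$. The gains are admissible for the class
\[
 f_{x_1}\le L_1,\qquad f_{x_2}\le L_2,\qquad f_u\in\mathcal B
\]
if and only if $k_i>0$ and
\begin{equation}\label{eq:box}
 bk_p>L_1,\qquad (bk_p-L_1)(bk_d-L_2)>bk_i
 \qquad\text{for all }b\in\mathcal B.
\end{equation}
\end{corollary}

\begin{remark}
Take $\mathcal B=[1,\infty)$. If $L_1,L_2\ge0$, the inequalities at $b=1$
imply all the others, and we recover the scalar theorem of \cite{ZZG}.
If $L_1,L_2<0$ and $k_p,k_d>0$ with $k_pk_d<L_1L_2$, the worst input gain
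is $b=\sqrt{L_1L_2/(k_pk_d)}$. The exact condition is then
\[
 0<k_i<\Bigl(\sqrt{k_p|L_2|}+\sqrt{k_d|L_1|}\Bigr)^2 .
\]
So the critical linear plant now depends on the gains. For example, let
$f=-x_1-x_2+u+u^3$ and $k_p=k_d=\frac12$. The closed loop satisfies
\eqref{eq:ratios} only when $k_i<\frac14$, whereas
Corollary~\ref{cor:box} gives global regulation for $0<k_i<2$.
\end{remark}

\subsection{The role of convexity}

\begin{proposition}\label{prop:pidcounter}
There is a compact connected set $\Dcal\subset\R^3$ for which the gains
$k_p=k_i=k_d=1$ satisfy \eqref{eq:RH} at every $q\in\Dcal$, although the
closed loop of some smooth $f\in\Fcal_\Dcal$ has a nonconstant periodic
solution.
\end{proposition}

\section{Global Stability of Third-Order Integrator Chains}
\label{sec:stability}

\subsection{A convex Markus--Yamabe theorem}

For $p=(p_0,p_1,p_2)$ put
$\chi_p(\lambda)=\lambda^3+p_2\lambda^2+p_1\lambda+p_0$. This polynomial
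is Hurwitz exactly when $p$ lies in the nonconvex set
\[
 \Hcal=\{p\in\R^3:\ p_0>0,\ p_1>0,\ p_1p_2>p_0\}.
\]
The Jacobian of \eqref{eq:chain} has characteristic polynomial
$\chi_{\nabla F}$.

\begin{theorem}\label{thm:MY}
Let $F\in C^1(\R^3;\R)$ with $F(0)=0$. Assume that
\begin{gather}
 \conv\nabla F(\R^3)\subset\Hcal,\tag{C}\label{eq:C}\\
 F(x,y,z)\to\pm\infty\ \text{ as }x\to\pm\infty,\quad
 \text{for each }(y,z).\tag{G}\label{eq:G}
\end{gather}
Then the origin of \eqref{eq:chain} is globally asymptotically stable.
Both hypotheses hold if $\nabla F$ takes its values in a closed convex
subset of $\Hcal$.
\end{theorem}

The inequalities \eqref{eq:ratios} describe one closed convex subset of
$\Hcal$. A controllable third-order Lur'e system whose slope ranges over a
closed interval of stabilizing gains gives another, contained in a line.
Neither hypothesis of the theorem can be removed.

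\begin{proposition}\label{prop:counter}
\textup{(a)} There is a smooth $F$ satisfying $F(0)=0$ and \eqref{eq:G},
with $\nabla F$ in a compact subset of $\Hcal$, for which \eqref{eq:chain}
has a nonconstant periodic solution.

\textup{(b)} There is a smooth $F$ satisfying $F(0)=0$ and \eqref{eq:C},
with bounded gradient, for which \eqref{eq:chain} has an unbounded
solution.
\end{proposition}

Convexity is used through the following lemma, proved in
Appendix~\ref{app:convex}.

\begin{lemma}\label{lem:convex}
\begin{itemize}
\item[\rm(a)] Let $K\subset\Hcal$ be compact and convex. There are $M>0$
and a continuous function $\kappa:[0,M]\to(0,\infty)$ such that, for all
$p\in K$ and $m\in[0,M]$,
\[
 \chi_p(0)>0>\chi_p(-M),\qquad
 \gamma_p(m):=p_2-m-\kappa(m)\chi_p(-m)>0.
\]
\item[\rm(b)] Under \eqref{eq:C}, there is $C\ge1$ with
$F_x\le C(F_y+F_z)$ on $\R^3$.
\item[\rm(c)] If $F\in C^1$ and $\nabla F$ takes its values in a closed
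convex subset of $\Hcal$, then \eqref{eq:G} holds.
\end{itemize}
\end{lemma}

\subsection{Swings and kicks}

For the rest of this section, $F$ satisfies the hypotheses of
Theorem~\ref{thm:MY}. Then $F$ is strictly increasing in each variable,
and $F(x,0,0)$ has the sign of $x$. Hence the zeros of $y$ along a
nonconstant solution are isolated.

An \emph{upswing from $a$ to $b$} is a solution arc on a compact time
interval along which $x$ runs from $a$ to $b$, with $y>0$ inside and $y=0$
at both ends. Its projection to the $(x,y)$-plane is a graph of slope
$z/y$. By uniqueness of solutions, the graphs of two different upswings
meet transversally wherever they meet in $\{y>0\}$. \emph{Downswings} are
defined with $y<0$. The symmetry $F(\xi)\mapsto-F(-\xi)$ preserves the
hypotheses and exchanges the two kinds of swing.

A \emph{kick} replaces a state $(x,0,z)$ by $(x,0,\theta z)$ with
$0\le\theta\le1$. It is \emph{trivial} if it does not change the state.
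An \emph{oscillation} is a succession of alternating upswings and
downswings, each ending with $z\ne0$, in which each swing starts at a kick
of the final state of the previous one. The times between two swings are
its \emph{junctions}.

The next two lemmas are proved in Appendices~\ref{app:local}
and~\ref{app:far}.

\begin{lemma}\label{lem:local}
The origin is stable. It has an open neighborhood $U$, invariant under the
forward flow and under kicks, in which all solutions tend to the origin.
Every solution either enters $U$ or has a first positive time at which
$y=0$.
\end{lemma}

\begin{lemma}\label{lem:far}
For each $Y>0$ there is $X>0$ with the following property. Every upswing
from $a$ to $b$ on which $y\le Y$ satisfies $b\le\max\{a,X\}+Y$. If
moreover $a\ge X$, then any downswing that follows it in an oscillation
ends at a point $a'<a$.
\end{lemma}

\subsection{Reflection in time}

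Fix an oscillation contained in a closed ball. Let $K$ be the convex hull
of the values of $\nabla F$ on that ball, and take $M$ and $\kappa$ from
Lemma~\ref{lem:convex}(a). For $0\le m\le M$ put
\[
 \rho_m(t)=y(t)+mx(t),\qquad\text{so that}\qquad \dot\rho_m=z+my.
\]
Just before a junction, $z$ is bounded away from zero and $y$ is small.
Just after it, $y$ and $z$ both have the sign that $z$ had before.
Therefore:
\begin{itemize}
\item[(J)] Each junction has a neighborhood on which all the functions
$\rho_m$ are strictly monotone. At the junction, $|\dot\rho_m|$ can only
jump downward.
\end{itemize}

Let $\Zcal$ be the set of triples $(s,t,m)$ with $0\le m\le M$ such that
either $s<t$ and $\rho_m(s)=\rho_m(t)$, or $s=t$ is interior to a swing
and $\dot\rho_m(t)=0$. On $\Zcal$ define
\[
 \Lambda(s,t,m)=\frac{s+t}2-\int_0^m\kappa(r)\dd r .
\]

\begin{lemma}\label{lem:reflection}
Let $(s,t,m)\in\Zcal$, with $s$ and $t$ interior to the time interval of
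the oscillation. If $x(s)\ne x(t)$, or if $s=t$, then this point is not a
local maximum of $\Lambda$ on $\Zcal$.
\end{lemma}

\begin{proof}
\step{Step 1: An identity.}
Assume first that no nontrivial kick occurs at $s$ or $t$. Use the
coordinates $\psi=(s+t)/2$ and $\sigma=(t-s)/2$. If $s<t$, then $\Zcal$ is
locally the zero set of
\[
 B(\psi,\sigma,m)=\rho_m(\psi+\sigma)-\rho_m(\psi-\sigma).
\]
Let $\Delta=(\Delta x,\Delta y,\Delta z)$ be the state at $t$ minus the
state at $s$. The corresponding difference of the values of $F$ is
$p\cdot\Delta$ for some $p\in K$. At our point, $\Delta y=-m\Delta x$ and
\[
 B_m=\Delta x\ne0,\qquad B_\psi=\Delta z+m\Delta y,\qquad
 B_{\sigma\sigma}=B_{\psi\psi}=-p\cdot\Delta+m\Delta z.
\]
Eliminating $\Delta$ gives
\begin{equation}\label{eq:identity}
\begin{aligned}
 B_{\psi\psi}&=-(p_2-m)B_\psi-\chi_p(-m)B_m\\
 &=-\gamma_p(m)B_\psi-\chi_p(-m)\bigl(B_m+\kappa(m)B_\psi\bigr).
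\end{aligned}
\end{equation}

If $s=t$, use instead
$B=\frac12\int_{-1}^1\dot\rho_m(\psi+r\sigma)\dd r$. This function is
$C^2$ and even in $\sigma$, so we may let $\sigma$ take both signs.
At our point, $B_m=y\ne0$, $B_\psi=\ddot\rho_m$ and
$3B_{\sigma\sigma}=B_{\psi\psi}=\dddot\rho_m$. The same computation with
$\Delta=(y,z,\dot z)$ and $p=\nabla F$ gives \eqref{eq:identity} again.

\step{Step 2: Points without kicks.}
Suppose that $\Lambda$ has a local maximum at our point. If $B_\psi\ne0$,
then $\Zcal$ is locally a graph $\psi=\Psi(\sigma,m)$, on which
$\Lambda_m=-(B_m+\kappa B_\psi)/B_\psi$. This derivative is zero if
$0<m<M$, nonpositive if $m=0$, and nonnegative if $m=M$. In every case
$\chi_p(-m)\Lambda_m\le0$, so \eqref{eq:identity} gives
\[
 B_{\psi\psi}/B_\psi=-\gamma_p(m)+\chi_p(-m)\Lambda_m<0.
\]
But $\Psi_\sigma=0$, and hence
$\Psi_{\sigma\sigma}=-B_{\sigma\sigma}/B_\psi>0$. This is impossible at a
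maximum.

If $B_\psi=0$, fix $\sigma$ and solve $B=0$ for $m=\mu(\psi)$. At our
point, $\mu'=0$ and $\mu''=\chi_p(-m)$. The latter is positive if $m=0$
and negative if $m=M$. Thus $\mu$ stays in $[0,M]$ when $\psi$ increases
slightly. Along this curve $\Lambda$ has derivative one, again a
contradiction.

\step{Step 3: Points with a kick.}
Fix $m$. The following argument is symmetric in the two times, so assume
that a nontrivial kick occurs at $t$. After changing the sign of $\rho_m$
if necessary, its one-sided derivatives at $t$ satisfy
$\alpha_->\alpha_+\ge0$. Let $\beta_\pm$ be its one-sided derivatives at
$s$, and put $b(s',t')=\rho_m(t')-\rho_m(s')$. As $\epsilon\downarrow0$,
\[
 b(s-\epsilon,t+\epsilon)=(\alpha_++\beta_-)\epsilon+o(\epsilon),\qquad
 b(s+\epsilon,t-\epsilon)=-(\alpha_-+\beta_+)\epsilon+o(\epsilon).
\]
One of the two coefficients is negative. Indeed, if
$\alpha_-+\beta_+\le0$, then (J) gives
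$\beta_-\le\beta_+\le-\alpha_-<-\alpha_+$. On the other hand,
$b(s,t+\epsilon)>0$ by (J). So $b$ takes both signs on every small
half-disc $\{s'+t'>s+t\}$ centered at $(s,t)$. It has a zero there, and
$\Lambda$ is larger at that zero.
\end{proof}

\begin{lemma}\label{lem:loops}
\begin{itemize}
\item[\rm(a)] There is no periodic oscillation whose period consists of
one upswing and one downswing.
\item[\rm(b)] Let an oscillation consist of an upswing $A_0$ from $a_0$ to
$b_0$, a downswing from $b_0$ to $a_1$, and an upswing $A_1$ from $a_1$ to
$b_1$. Suppose that $a_0<a_1$, $b_0<b_1$, and that the graphs of $A_0$ and
$A_1$ meet exactly once. Then $\max_{A_1}y\le\max_{A_0}y$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: The maximization problem.}
In both cases, work on three consecutive swings: up, down and up. Then $x$
is smallest at the initial time and largest at the final time. Let $\Rcal$
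be the set of $(s,t,m)\in\Zcal$ such that either $x(t)<x(s)$, or $s=t$ and
$y(t)<0$. This set is nonempty, since the downswing contains two times
with equal $y$. It is relatively open in $\Zcal$, and its times are
interior. By Lemma~\ref{lem:reflection}, the maximum of $\Lambda$ on the
compact set $\overline\Rcal$ is attained outside $\Rcal$.

A point of $\overline\Rcal$ with $s=t$ cannot lie at a junction, by (J).
Nor can it lie at an end of the time interval, where $x$ is increasing. It
therefore belongs to $\Rcal$. Consequently every point of
$\overline\Rcal\setminus\Rcal$ satisfies
\begin{equation}\label{eq:cross}
 s<t,\qquad x(s)=x(t),\qquad y(s)=y(t).
\end{equation}

\step{Step 2: Proof of (a).}
If the period is $T$, then \eqref{eq:cross} means $t=s+T$. By (J) for the
periodic oscillation, $s$ is interior to the upswing. Near the maximum
point, the map $(s',t',m')\mapsto(t'-T,s',m')$ identifies $\Rcal$ with the
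off-diagonal part of $\Zcal$ near $(s,s,m)$, and it lowers $\Lambda$ by
$T/2$. In particular $\dot\rho_m(s)=0$.

Now add to $\overline\Rcal$ all triples $(s,s+T,m)$ with $s$ interior to
the first upswing and $\dot\rho_m(s)=0$. By (J), the enlarged set is still
compact. The maximum of $\Lambda$ on it is attained either in $\Rcal$ or
at one of these triples. In the second case, the map above turns it into a
local maximum at a diagonal point of $\Zcal$. Both cases contradict
Lemma~\ref{lem:reflection}.

\step{Step 3: An energy comparison.}
Let $s$ and $t$ be interior times of upswings, possibly of the same one.
Assume that $x(s)\le x(t)$, $y(s)=y(t)$ and $|z(t)|\le|z(s)|$, that $z<0$
just before $s$, and that $z>0$ just after $t$. Follow the first arc
backward from $s$ and the second forward from $t$, each until $z$
vanishes. Both arcs climb in $y$. At equal heights the second has larger
$x$ and larger $z$, hence larger $F$. Since
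$\mathrm d(z^2/2)/\mathrm dy=-F$, the second arc stops strictly below the
first.

\step{Step 4: Proof of (b).}
Let $h_j=\max_{A_j}y$, and suppose that $h_1>h_0$. Let $t^*$ be the first
time on $A_1$ with $y=h_1$. We claim that $z>0$ at the interior times of
$A_1$ before $t^*$. If $z=\dot z=0$ at an interior time, then
$\ddot z=-F_xy<0$ there. Thus the interior zeros of $z$ are isolated. At
the last zero before $t^*$, if there is one, $z$ must pass from negative
to positive. Step~3 with $s=t$ would then give an earlier height above
$h_1$. This proves the claim.

Let $(s_\times,t_\times)$ be the times at which the graphs meet, the only
pair satisfying \eqref{eq:cross}. Before $t_\times$, the graph of $A_1$
lies below that of $A_0$. Hence $t_\times<t^*$, $z(t_\times)>0$ and
$z(t_\times)>z(s_\times)$. Step~1 shows that
$\Lambda\le(s_\times+t_\times)/2$ on $\Rcal$.

Near the crossing, solve $y(t)=y(s)$ for $t=t(s)$. At $s_\times$,
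\[
 t'=\frac{z(s_\times)}{z(t_\times)}<1,\qquad
 \frac{\mathrm d}{\mathrm ds}\bigl[x(t(s))-x(s)\bigr]
 =y(s_\times)(t'-1)<0.
\]
Thus $(s,t(s),0)\in\Rcal$ for $s$ slightly larger than $s_\times$. The
bound on $\Lambda$ gives $1+t'\le0$, that is,
$z(s_\times)\le-z(t_\times)<0$. Step~3 now yields $h_1<h_0$, a
contradiction.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem~\ref{thm:MY}]
The last assertion follows from Lemma~\ref{lem:convex}(c). By
Lemma~\ref{lem:local}, it remains to show that every solution enters $U$.

\step{Step 1: The viability kernel.}
Call a set $S\subset\R^3\setminus U$ \emph{viable} if each $\xi\in S$ has
the following property. For some $\xi'\in S$, equal to $\xi$ or to a kick
of $\xi$, the solution from $\xi'$ stays in $S$ up to and including the
first positive zero of $y$. Let $\Ncal$ be the union of all viable sets,
which is itself viable, and put $\Gcal=\R^3\setminus\Ncal$.

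The set $\Ncal$ is closed. To see this, let $\xi_n\in\Ncal$ tend to $\xi$,
and follow from each $\xi_n$ a solution with kicks that stays in $\Ncal$.
If $\xi\notin\{y=0\}$, put $\xi'=\xi$. Otherwise we use two facts. Near a
state with $z\ne0$, the plane $\{y=0\}$ is crossed transversally. Near a
state $(x,0,0)$ with $x\ne0$, the derivative $\dot z$ is bounded away from
zero, so $y$ vanishes at most twice. Hence, along a subsequence, the
initial kicks all occur within a time $o(1)$, and the resulting states
converge to a kick $\xi'$ of $\xi$. In either case, continuous dependence
shows that the solution from $\xi'$ stays in $\overline\Ncal$ until the
first positive zero of $y$. That zero exists by Lemma~\ref{lem:local}. So
$\overline\Ncal$ is viable.

If a state can be kicked into $\Ncal$, or flows into $\Ncal$, then adding
that state or that arc to $\Ncal$ gives a viable set. Therefore the open
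set $\Gcal$ is invariant under kicks and under the forward flow.
The states whose solutions never enter $U$ form a viable set. Hence all
solutions starting in $\Gcal$ tend to the origin, and it suffices to prove
that $\Ncal$ is empty. Suppose that it is not.

The flow carries each compact subset of $\Gcal$, within $\Gcal$, into a
ball contained in $U$. Thus closed curves in $\Gcal$ are contractible in
$\Gcal$. This gives:
\begin{itemize}
\item[(L)] A closed curve in $\Gcal$ has intersection number zero with
every properly embedded oriented surface whose boundary lies in $\Ncal$.
\end{itemize}

\step{Step 2: Confinement.}
Let $I=(x_-,x_+)$ be the largest interval containing $0$ such that
$(x,0,0)\in\Gcal$ for $x\in I$. We claim that a solution starting at a
state $(a,0,z)\in\Gcal$ with $a\in I$ has $x(t)\in I$ for all $t\ge0$.

If $x_+<\infty$, then $(x_+,0,0)\in\Ncal$, so the whole line
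$\{x=x_+,\ y=0\}$ lies in $\Ncal$. Follow the solution into a small ball
around the origin. Close it up through the origin, along the $x$-axis to
$(a,0,0)$, and along the segment to $(a,0,z)$. This closed curve lies in
$\Gcal$. It crosses the half-plane $\{x=x_+,\ y\le0\}$ only in the
direction of decreasing $x$, so by (L) it does not meet it. A solution
that reached $x_+$ would have to meet this half-plane on its way back.
The endpoint $x_-$ is treated symmetrically.

\step{Step 3: Minimal swings.}
Call a state $(a,0,z)\in\Ncal$ with $a\in\overline I$ \emph{minimal} if no
nontrivial kick of it lies in $\Ncal$. Since $\Ncal$ is closed, every
state $(a,0,z)\in\Ncal$ with $a\in\overline I$ can be kicked to a minimal
one. For $a\in I$, a minimal state has $z\ne0$, and there is at most one
for each sign of $z$. At a finite endpoint of $I$, the only minimal state
has $z=0$. Minimal states exist: use an endpoint if $I\ne\R$, and
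viability if $I=\R$.

By viability, the swing that starts at a minimal state lies in $\Ncal$. We
call it a \emph{minimal swing}. Its initial state is a limit of states in
$\Gcal$, obtained by reducing $|z|$ or by moving $a$ into $I$. By Step~2,
it satisfies $x\in\overline I$.

Any swing in $\Ncal$ with $x\in\overline I$ ends with $z\ne0$. Indeed, an
upswing ending at $(b,0,0)$ has $\dot z\ge0$ there, so $x_-<b\le0$ and
$(b,0,0)\in\Gcal$. Downswings are symmetric. In particular, each minimal
swing is a limit of swings in $\Gcal$ with endpoints in $I$.

Kicking to a minimal state at the end of each swing, we obtain an infinite
oscillation made of minimal swings. Write its successive turning points as
$a_0,b_0,a_1,b_1,\dots$, with upswings from $a_k$ to $b_k$.

\step{Step 4: Minimal swings are ordered.}
Let $A$ be a minimal upswing from $a$ to $b$, written as $y=Y(x)$,
$z=Z(x)$. Consider the surface
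\[
 S=\{(x,Y(x),z):a\le x\le b,\ z\le Z(x)\}\ \cup\ \{x=a,\ y\le0\}.
\]
Its two pieces are glued along the ray $\{(a,0,z):z\le Z(a)\}$. Its
boundary consists of $A$ and the rays $\{(a,0,z):z\ge Z(a)\}$ and
$\{(b,0,z):z\le Z(b)\}$. Since $Z(a)\ge0\ge Z(b)$, this boundary lies in
$\Ncal$.

Let $A'\subset\Gcal$ be an upswing from $a'$ to $b'$, where
$a',b'\in I\setminus\{a,b\}$. Join its ends to the $x$-axis by kicks, and
close the curve along the axis. Push this last segment slightly into
$\{y<0\}$, within the open set $\Gcal$. The resulting curve crosses the
second piece of $S$ once if $a'<a<b'$, and not at all otherwise. It
crosses the first piece exactly where the two graphs meet and $A'$ has the
smaller $z$. These are the points where the graph of $A'$ passes from
above to below that of $A$, and they all count with the same sign. By (L),
\begin{equation}\label{eq:count}
 \#\{\text{downward crossings of $A'$ through $A$}\}
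 =\begin{cases}1,&a'<a<b',\\0,&\text{otherwise.}\end{cases}
\end{equation}

Now let $A$ and $\widetilde A$ be minimal upswings from $a$ to $b$ and
from $\tilde a$ to $\tilde b$, with $a<\tilde a<b$ and $\tilde b\ne b$.
Their graphs meet transversally, so the crossings persist under small
perturbations. Apply \eqref{eq:count} twice, approximating each swing in
turn by swings in $\Gcal$. We find that $\widetilde A$ never crosses $A$
downward and crosses it upward exactly once. Hence $\tilde b>b$, and the
graphs meet exactly once. If $\tilde a\ge b$, then $\tilde b>b$ trivially.

Thus the endpoint of a minimal upswing is a nondecreasing function of its
starting point. By symmetry, the same holds for minimal downswings.

\step{Step 5: Passage to a periodic oscillation.}
An equality $a_{k+1}=a_k$ or $b_{k+1}=b_k$ would give a periodic
oscillation, contrary to Lemma~\ref{lem:loops}(a). By Step~4, the
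sequences $(a_k)$ and $(b_k)$ are therefore strictly monotone in the same
direction. By symmetry we may assume that they increase. Step~4 and
Lemma~\ref{lem:loops}(b) show that $y\le Y$ on the whole oscillation, for
some constant $Y>0$. Lemma~\ref{lem:far} then gives $a_k<X$ and
$b_k\le X+Y$. Hence $a_k\to a$ and $b_k\to b$ for some
$a,b\in\overline I$.

Let $\zeta_k'$ and $\zeta_k$ be the values of $z$ just before and just
after the kick at $b_k$. On the final falling part of each upswing,
$F\le F(b,Y,0)$. Therefore
\[
 \zeta_k^2\le(\zeta'_k)^2\le2Y\max\{F(b,Y,0),0\}.
\]
Choose a subsequence along which $\zeta_k\to\zeta$ with
$|\zeta|=\liminf_k|\zeta_k|$. The state $(b,0,\zeta)$ lies in $\Ncal$, and
$\zeta=0$ is possible only if $b=x_+$. So it starts a downswing. This
downswing lies in $\Ncal$ and has $x\in\overline I$, by continuous
dependence. By Step~3 it ends transversally, so it is the limit of the
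chosen downswings and ends at $a$.

Along a further subsequence, the states after the next kick converge to a
kick of its final state. In the same way, the following upswings converge
to an upswing from $a$ to $b$. The final value of $|z|$ on this upswing is
$\lim|\zeta'_{k+1}|\ge|\zeta|$. One more kick therefore returns it to
$(b,0,\zeta)$. We have obtained a periodic oscillation that
Lemma~\ref{lem:loops}(a) forbids. Hence $\Ncal$ is empty.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Exact gain regions}

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
\emph{Step 1: \textup{(i)} $\Rightarrow$ \textup{(ii)}.}
The plants in (ii) belong to $\Fcal_\Dcal$.

\emph{Step 2: \textup{(ii)} $\Rightarrow$ \textup{(iii)}.}
Put $P(q)=(k_iq_3,\ k_pq_3-q_1,\ k_dq_3-q_2)$. For a plant in (ii) and
$p=P(q)$,
\[
 \ddot e+p_2\dot e+p_1e+p_0\eta=-q_1y^*-\ell .
\]
Hence $\chi_p(\mathrm d/\mathrm dt)e=0$. Because $\ell$ is free, every
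initial value of $(e,\dot e,\ddot e)$ occurs. So all solutions of this
equation tend to zero, and $P(q)\in\Hcal$. This is \eqref{eq:RH}.

\emph{Step 3: \textup{(iii)} $\Rightarrow$ \textup{(i)}.}
By (iii), $k_i\ne0$, so the linear map $P$ is invertible. Thus $P(\Dcal)$
is a closed convex subset of $\Hcal$. In the variables
$(x,y,z)=(\eta,e,\dot e)$, the closed loop is \eqref{eq:chain} with
\[
 F(x,y,z)=f(y^*-y,\,-z,\,k_ix+k_py+k_dz),\qquad \nabla F=P(\nabla f).
\]
Lemma~\ref{lem:convex}(c) gives $x^*$ with $F(x^*,0,0)=0$. After a
translation of $x$, Theorem~\ref{thm:MY} shows that $(x^*,0,0)$ is
globally asymptotically stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
Take $\Dcal=(-\infty,L_1]\times(-\infty,L_2]\times\mathcal B$. The
inequalities \eqref{eq:RH} persist when $q_1$ or $q_2$ decreases, so it is
enough to impose them at the points $(L_1,L_2,b)$.
\end{proof}

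\subsection{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(a) Choose a smooth $g$ with $g(r)=r$ for $r\le1$ and $1<g'(r)\le2$ for
$r>1$. Choose a smooth nonzero function $\phi\ge0$ with compact support in
$(0,1)$. For $\delta,\epsilon>0$ put
\[
 F=z+g(x+y)+\epsilon Q,\qquad
 Q=\delta(y+z)-\phi(x+y)\tanh(x+z).
\]
Then $F(0)=0$, condition \eqref{eq:G} holds, and $\nabla Q$ is bounded.
Since $g'=1$ on the support of $\phi$,
\[
 F_yF_z-F_x=\epsilon(Q_y-Q_x+g'Q_z)+\epsilon^2Q_yQ_z
 =\epsilon\delta(1+g')+O(\epsilon^2),
\]
uniformly on $\R^3$. For fixed $\delta$ and small $\epsilon$, the gradient
of $F$ therefore stays in a compact subset of $\Hcal$.

In the coordinates $\rho=x+y$, $v=y+z$, $J=x+z$, the system is
\[
 \dot\rho=v,\qquad \dot v=-g(\rho)-\epsilon Q,\qquad
 \dot J=-J+\rho-g(\rho)-\epsilon Q.
\]
The energy $E=v^2/2+\int_0^\rho g$ satisfies $\dot E=-\epsilon Qv$. For
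$\epsilon=0$ and each $r>0$, there is exactly one periodic orbit with
$\max\rho=r$. Along it define
\[
 \mathcal M(r)=-\oint Qv\dd t
 =-\delta\oint v^2\dd t+\oint\phi(\rho)\tanh J\dd\rho .
\]
For $r=1$ we have $J\equiv0$, so $\mathcal M(1)<0$. For $r=2$ we have
$J<0$, because $\rho-g(\rho)$ is nonpositive and not identically zero.
Hence $\dot J=-J>0$ during the passage through $\{\rho\le1\}$. In this
passage each level in $(0,1)$ is crossed first downward and then upward,
with a larger $J$. The last integral is thus positive, and we fix $\delta$
so small that $\mathcal M(2)>0$.

Consider the return map to $\{v=0,\ \rho>0\}$ in the coordinates $(r,J)$,
for $1\le r\le2$. At $\epsilon=0$, its second component is affine in $J$
with slope $e^{-T(r)}<1$, where $T(r)$ is the period. By the implicit
function theorem, for small $\epsilon$ there is a continuous function
$J_\epsilon(r)$ such that $J$ returns to its initial value
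$J_\epsilon(r)$. On this return, $E$ changes by
$\epsilon\mathcal M(r)+O(\epsilon^2)$. This change vanishes for some
$r\in(1,2)$, which gives a periodic orbit.

(b) Choose a smooth $g$ with $g(0)=0$ and $2\le g'\le8$, such that $g'=2$
on $[0,\infty)$ and $g'=8$ on $(-\infty,-1]$. Put $F=g(y)+\tanh(x+z)$. Its
gradient lies in the convex set
$\{(\theta,r,\theta):0<\theta\le1,\ 2\le r\le8\}\subset\Hcal$. The
equation reads
\[
 \ddot y+g(y)+1=1-\tanh(x+z).
\]
On an orbit of the unforced oscillator with large energy $N^2/2$,
$\oint y\dd t=(\frac22-\frac28)N+o(N)>0$. Fix a compact annulus of such
orbits, and start in its interior with $x(0)=X$ large. While $(y,z)$ stays
in the annulus, $x(t)\ge X-c_1+c_2t$, with positive constants independent
of $X$. The total change of the oscillator's energy is then $O(e^{-2X})$.
For large $X$ the annulus is therefore never left, and $x(t)\to\infty$.
\end{proof}

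\begin{proof}[Proof of Proposition~\ref{prop:pidcounter}]
Take $F$ from Proposition~\ref{prop:counter}(a). Put
$f(x_1,x_2,u)=F(u+x_1+x_2,-x_1,-x_2)$, and let $\Dcal$ be the closure of
$\nabla f(\R^3)$. This set is compact and connected. For unit gains and
$y^*=0$, the closed loop is \eqref{eq:chain} with this $F$, and $P(\Dcal)$
is the closure of $\nabla F(\R^3)$, which lies in $\Hcal$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For scalar second-order plants whose gradient is known to lie in a closed
convex set, nonlinearity places no restriction on the PID gains beyond
those imposed by the linear plants of the class. The underlying stability
theorem needs only the Hurwitz property on the closed convex hull of the
Jacobians. Our examples show that neither the convex hull nor the closure
can be omitted from this statement.

The proof gives no convergence rate, and it depends on the plant being
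scalar. In particular, it does not extend the multidimensional results of
\cite{ZZG,Zhao2026}. It would be interesting to find an explicit Lyapunov
function for Theorem~\ref{thm:MY}, and to identify the convex classes of
multi-input plants for which the linear test remains exact.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Consequences of convexity}\label{app:convex}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
If $p\in\Hcal$ and $m\ge p_2$, then $mp_1>p_0$, and hence
\[
 \chi_p(-m)=m^2(p_2-m)+p_0-mp_1<0.
\]

(a) Take $M>\max_Kp_2$. For each $m\in[0,M]$, the compact convex set
$\{(p_2-m,-\chi_p(-m)):p\in K\}$ misses the closed quadrant
$(-\infty,0]^2$. By strict separation, some linear form with nonnegative
coefficients is positive on it. By compactness, we may take both
coefficients positive. This gives a value $\kappa>0$ that works for $m$,
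and also for nearby values of $m$. The required inequality is affine in
$\kappa$, so a partition of unity gives a continuous choice.

(b) Fix $m>F_z(0)$. The convex set
$\{(p_2-m,\ mp_1-p_0):p\in\conv\nabla F(\R^3)\}$ misses the same quadrant.
So $\alpha(p_2-m)+\beta(mp_1-p_0)\ge0$ on it, for some $\alpha,\beta\ge0$
that are not both zero. Testing with $p=\nabla F(0)$ gives $\beta>0$.
Therefore $F_x\le mF_y+(\alpha/\beta)F_z$.

(c) Suppose that $F(x,y,z)$ stays bounded as $x\to+\infty$, for some
$(y,z)$. By monotonicity, $F$ is uniformly bounded on the boxes
$[n,n+1]\times[y-1,y]\times[z-1,z]$, $n\ge0$. The averages of $\nabla F$
over these boxes are then bounded, and their first components are
summable. These averages lie in the given closed convex set, which
therefore contains a point with $p_0=0$. This is impossible. The case
$x\to-\infty$ is symmetric.
\end{proof}

\subsection{Local stability and finiteness of swings}\label{app:local}

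\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $p=\nabla F(0)$ and choose $m$ with $p_0/p_1<m<p_2$. We use a Lyapunov
function of the classical type for third-order equations,
\[
 V=\tfrac12(z+my)^2+\tfrac12m(p_2-m)y^2
 +\int_0^yF(x,r,0)\dd r+m\int_0^xF(r,0,0)\dd r .
\]
Its quadratic part at the origin is positive definite, because
$mp_1>p_0$. Along solutions,
\[
 \dot V=-(\bar p_2-m)z^2-m(\bar p_2-p_2)yz-(m\bar p_1-\bar p_0)y^2 .
\]
Here $\bar p_0,\bar p_1,\bar p_2$ are averages of $F_x,F_y,F_z$ over
segments that shrink to the origin with the state. Near the origin, this
expression is negative definite in $(y,z)$. Moreover $V_z=z$ on $\{y=0\}$,
so kicks do not increase $V$. Let $U$ be the component of the origin in
$\{V<\epsilon\}$, with $\epsilon$ small. The first two assertions follow
from LaSalle's principle.

For the last assertion, suppose by symmetry that $y>0$ on the maximal
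interval $(0,T)$. Whenever $z\ge0$, we have $\dot z\le-F(x(0),0,0)$. So
$z$, $y$ and $x$ are bounded above on bounded intervals. Whenever $z\le0$,
we have $\dot z\ge-F(x,y,0)$. So $z$ is also bounded below there, and
$T=\infty$.

If $x(t_0)>0$ for some $t_0$, choose $\delta>0$ with
$F(x(t_0),0,-\delta)>0$. Then eventually $z\le-\delta$, contradicting
$y>0$. Hence $x$ increases to a finite limit $x_\infty$, and there are
$s_n\to\infty$ with $y(s_n)\to0$. Minimizing $y(t)+(t-s_n)^2$ on
$[s_n-1,s_n+1]$ gives times $t_n\to\infty$ with $(y,z)(t_n)\to0$. By
continuous dependence, $x$ is constant along the solution from
$(x_\infty,0,0)$. Thus $x_\infty=0$, and our solution enters $U$.
\end{proof}

\subsection{Swings far from the origin}\label{app:far}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Take $C$ from Lemma~\ref{lem:convex}(b). Choose $R\ge8C(1+Y)$ so large
that
\begin{equation}\label{eq:Rchoice}
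 \int_0^{R/Y}\frac{r\dd r}{\sqrt{49+38r}}>1 .
\end{equation}
By \eqref{eq:G}, there is $X>0$ with $F(X,-R,-R)\ge R^2$.

\step{Step 1: Duration of the upswing.}
On the part of the upswing where $x\ge X$, we have $\dot z\le-R^2$
whenever $z\ge-R$. So $z$ spends time at most $2/R$ in $[-R,R]$. Since
$0\le y\le Y$, it spends time at most $Y/R$ above $R$, and at most $Y/R$
below $-R$. This part therefore lasts at most $2(1+Y)/R\le1/(4C)$, which
proves the first assertion.

From now on assume $a\ge X$. Let the upswing occupy $[0,\tau]$, and let
$h\le Y$ be its maximal height. Then $C\tau\le\frac14$ and $b-a\le h\tau$.

\step{Step 2: The final state of the upswing.}
Put $g(t)=Ch(t+t^2/2)$ and $q=y+g$. Then $\ddot q=-G(t,q,\dot q)$, where
\[
 G(t,q,v)=F\bigl(x(t),\,q-g(t),\,v-\dot g(t)\bigr)-Ch .
\]
The function $G$ is increasing in $q$ and $v$. It is nonincreasing in $t$,
because $G_t\le h(F_x-CF_y-CF_z)\le0$. Along the solution, $G>0$ whenever
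$\dot q\ge0$, since then $z\ge-2Ch\ge-R$. Also $q(0)=0$,
$q(\tau)=g(\tau)\le h/2$ and $\max q\ge h$. So $q$ is concave and
increasing up to a time $t_0<\tau$, and strictly decreasing afterwards.
Its total fall $q(t_0)-q(\tau)$ is at most $h$.

At equal heights, $G$ is at least as large on the rising part as on the
falling part. Integrating $\mathrm d(\dot q^2/2)/\mathrm dq=-G$ from the
top shows that the rising speed is at least the falling speed. Hence the
climb from the level $q(\tau)$ to the top takes time at most $\tau-t_0$.
By concavity, $q(t_0/2)\ge h/2\ge q(\tau)$, so this climb takes time at
least $t_0/2$. It follows that $\tau-t_0\ge\tau/3$.

On the falling part, $\dot G\le-G_vG$. Thus $G$ is nonincreasing while it
is positive, and it stays nonpositive afterwards. The speed $-\dot q$ is
therefore first concave and increasing, and then nonincreasing.
Integration over $[t_0,\tau]$ gives
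\[
 h\ge\tfrac12|\dot q(\tau)|(\tau-t_0),\qquad
 h\ge\tfrac12G\big|_{t=\tau}\,(\tau-t_0)^2 .
\]
Returning to $y$ and using $C\tau\le\frac14$, we obtain
\begin{equation}\label{eq:endstate}
 |z(\tau)|\le\frac{7h}{\tau},\qquad
 F\bigl(b,0,z(\tau)\bigr)\le\frac{19h}{\tau^2},
\end{equation}
where $z(\tau)$ is the value before the kick.

\step{Step 3: Width of the downswing.}
Suppose that $a'\ge a$. Then $x\ge X$ on the downswing, so $F(x,y,0)>0$
while $y\ge-R$. Hence $z$ stays negative until $y$ reaches $-R$. The
downswing starts with $|z|\le|z(\tau)|$. Whenever $z\le z(\tau)$,
monotonicity gives $F\le F(b,0,z(\tau))$. By \eqref{eq:endstate},
\[
 z^2\le\frac{49h^2+38h|y|}{\tau^2}
\]
on this part of the downswing. With \eqref{eq:Rchoice}, this yields
\[
 b-a'\ge\int_0^R\frac{|y|}{|z|}\dd|y|
 \ge h\tau\int_0^{R/h}\frac{r\dd r}{\sqrt{49+38r}}
 >h\tau\ge b-a,
\]
contrary to $a'\ge a$.
\end{proof}

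\end{document}
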